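\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{\medskip\par\noindent{\bf #1} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Rp}{\mathbb{R}_+}

\title{One Greedy Step per Variable:\\
A Short Proof of Young's Bounds for Mixed\\
Packing/Covering and Facility-Location Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Young (2014) showed that a mixed packing/covering linear program with $m$ constraints and $N$ non-zeros can be $(1+\eps)$-approximated in time $O(N\log(m)/\eps^2)$, or in polylogarithmic parallel time with nearly linear work. We give a shorter, self-contained proof with the same bounds. The sequential algorithm makes $O(\log(m)/\eps^2)$ passes over the variables, and in each pass gives each variable one greedy step, found by one scan of its column. The analysis shows that the sum of the constraint weights never increases from one pass to the next. The method also gives Young's bounds for fractional facility location.
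\end{abstract}

\section{Introduction}

Linear programs with non-negative coefficients model load balancing, scheduling, routing, and many other allocation problems. Young~\cite{Y14} showed how to approximate them in nearly linear time, and his solver now serves as a subroutine in other algorithms. The result is easy to state, and it is useful to have a proof that is equally easy to check and to teach.

\paragraph{Results.}
Thm.~\ref{thm:pc} below is the main theorem of~\cite{Y14}, with the same sequential time, parallel time, and parallel work. Section~\ref{sec:pc} proves it. Sections~\ref{sec:cov} and~\ref{sec:fl}, which are not needed for Thm.~\ref{thm:pc}, use the same method to prove the other theorem of~\cite{Y14}, on facility location (Thm.~\ref{thm:fl}). The bounds are Young's, and our contribution is the proof. The only outside results we use are standard algorithms for sorting and prefix sums.

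\paragraph{Definitions.}
An instance consists of non-negative matrices $P$ and $C$ with $n$ columns and, together, $m$ rows and $N$ non-zeros. It is \emph{feasible} if some $x\in\Rp^n$ has $Px\le 1$ and $Cx\ge 1$. A \emph{$(1+\eps)$-approximate solution} is an $x\in\Rp^n$ with $Px\le 1+\eps$ and $Cx\ge 1$. After routine preprocessing, which also handles general right-hand sides (see the appendix), we have $2\le m\le N$ and $n\le N$, and each
\[
u_j = 1/\max\nolimits_i P_{ij}
\]
is finite. Every feasible $x$ satisfies $x_j\le u_j$. We write $P_i$ for row $i$, $P\tran_j$ for column $j$, and $|v|$ for the sum of the entries of $v$. Arithmetic operations have unit cost, and the parallel model is the PRAM.

\paragraph{Techniques.}
As usual, each constraint has a weight, and $x$ only grows. The algorithm of~\cite{Y14} raises a variable in small steps for as long as its ratio of packing weight to covering weight is below a threshold. One visit to a variable can take many steps, too many to rescan the column each time. So the algorithm keeps approximate weights, groups each column by powers of two, and refreshes the groups lazily. Proving this scheme accurate and fast is the main work of that proof.

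We give each variable a single step per pass, and we do not require that the step bring the ratio to a threshold. A step of size $z\le u_j$ is credited with only $\min(1,C_{ij}z)$ in covering row $i$. It then changes every weight by a factor within $1\pm\eps$, however large the covering coefficients are, and the best step is a weighted quantile of the column. The best step is at least as good as the step $x^*_j$ suggested by a feasible solution $x^*$. Summing this comparison over $j$ shows that the pass has done enough.

As a result, the sequential algorithm has no repeated steps, line search, approximate weights, or row deletions, and its running time needs no amortization. The potential function is the plain sum of the weights, and its changes are given by identities, with no error terms. The number of passes is fixed in advance.

\paragraph{Other related work.}
The closest earlier simplification is Quanrud's~\cite{Q20}, a deterministic sequential $\widetilde O(N/\eps^2)$-time algorithm without lazy updates. It keeps the threshold scheme and takes long steps, whose lengths it finds by search.\footnote{This description is from memory and from the account in~\cite{BKS}.} Bhattacharya, Kiss and Saranurak~\cite{BKS} give a related algorithm for pure packing and covering that uses binary search. Chekuri and Quanrud~\cite{CQ} replace lazy updates by randomization. Recently, Kolmogorov~\cite{Kol} analyzed a cyclic method for mixed constraints that takes one step per block and, like ours, tracks a sum of linearly updated weights. His bound is proportional to the width of the blocks, which here is unbounded without the truncation.

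Our ingredients all have precedents. Linear weight updates, and the inequalities~\eqref{eq:chord} that go with them, are standard~\cite{AHK,GK}. Round-robin passes appear in~\cite{Rad,Fle}, and rescaling the weights between passes plays the role of Fleischer's rising threshold~\cite{Fle}. Truncated coverage is familiar from greedy covering~\cite{Wol}. Comparing each greedy choice with the optimal one, using the final marginal values, is how Fisher, Nemhauser and Wolsey analyze the locally greedy algorithm~\cite{FNW}. The multiplicative increments in our parallel algorithms, the way we count them, and the removal of satisfied rows are taken from~\cite{LN,Y01,Y14}. What we simplify there is the correctness proof, which is shared with the sequential case.

\paragraph{Future work.}
Parallel time $\widetilde O(1/\eps^3)$ is known for mixed packing/covering~\cite{MRWZ}, and $\widetilde O(1/\eps)$ for pure packing and covering~\cite{DK}. Can the greedy pass itself be parallelized, so as to improve the parallel time in the mixed case?

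\section{Mixed Packing and Covering}\label{sec:pc}

\begin{theorem}[Young~\cite{Y14}]\label{thm:pc}
There are deterministic algorithms that, given a mixed packing/covering instance, return a $(1+\eps)$-approximate solution or correctly report infeasibility, and that take

\noindent (i) time $O(N\log(m)/\eps^2)$;

\noindent (ii) parallel time $O(\log N\,\log^2 m\,\log(n\log(m)/\eps)/\eps^4)$ and work $O(N\log(n\log(m)/\eps)\log(m)/\eps^2)$.
\end{theorem}

We assume $\eps\le 1/10$ and compute a $(1+10\eps)$-approximate solution, which suffices after dividing $\eps$ by $10$. Both algorithms are instances of Alg.~\ref{alg:pc}. It keeps a weight $p_i$ for each packing row and a weight $c_i$ for each covering row.

\begin{algorithm}[H]
\caption{Common outline for mixed packing/covering}\label{alg:pc}
\begin{algorithmic}[1]
\State Let $T\gets\lceil\ln(m)/\eps^2\rceil$. Set every $x_j\gets u_j/n$, and set every weight to $1$.
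\For{each of $T$ rounds}
  \State Do a sweep (defined below).
  \State Let $p\gets(1-\eps)p$ and $c\gets(1+\eps)c$.\label{line:scale}
  \State If $|p|+|c|>m$, \textbf{return} ``infeasible''.\label{line:test}
\EndFor
\State \textbf{return} $x/\min_i C_ix$.
\end{algorithmic}
\end{algorithm}

For $\delta\in\Rp^n$, define
\[
\gain(\delta)=\sum_i c_i\min(1,C_i\delta)-\sum_i p_i\,P_i\delta .
\]
An \emph{increment by $\delta$} is allowed if $P\delta\le1$ and $\gain(\delta)\ge0$. It sets
\[
x\gets x+\delta,\qquad
p_i\gets p_i\,(1+\eps P_i\delta),\qquad
c_i\gets c_i\,\big(1-\eps\min(1,C_i\delta)\big).
\]
A \emph{sweep} is a sequence of allowed increments. A sweep may also \emph{retire} a covering row with $C_ix\ge T$ by setting $c_i\gets0$; only the parallel algorithm does this. A sweep is \emph{good} if the gains of its increments total at least $|c|-|p|$, where $p$ and $c$ are the weights at the end of the sweep.

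\begin{lemma}\label{lem:pc}
In Alg.~\ref{alg:pc},

\noindent (i) if every sweep is good, then the algorithm does not report ``infeasible'';

\noindent (ii) $Px\le(1+4\eps)T$ at all times;

\noindent (iii) any vector returned is a $(1+10\eps)$-approximate solution.
\end{lemma}

\begin{proof}
(i) Let $\Phi=|p|+|c|$, which starts at $m$. An increment lowers $\Phi$ by exactly $\eps\gain(\delta)$, and retiring a row cannot raise $\Phi$. Line~\ref{line:scale} raises $\Phi$ by exactly $\eps(|c|-|p|)$. So a round with a good sweep does not raise $\Phi$.

(ii) No sweep raises $\Phi$. By line~\ref{line:test}, then, every weight is at most $m\le e^{\eps^2T}$ during each sweep and when a vector is returned. By convexity of the exponential,
\begin{equation}\label{eq:chord}
1+\eps z\ge(1+\eps)^z \ \ (0\le z\le1),
\qquad
1-\eps\min(1,z)\ge(1-\eps)^z \ \ (z\ge0).
\end{equation}
Initially $P_ix\le1$, so at any point of a sweep
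\[
e^{\eps^2T}\ge p_i\ge(1-\eps)^T(1+\eps)^{P_ix-1}.
\]
Take logarithms, and use $\ln(1+\eps)\ge\frac{\eps}{1+\eps}$ and $-\ln(1-\eps)\le\frac{\eps}{1-\eps}$. Since $\eps\le1/10$ and $\eps^2T\ge\ln2$, we get
\[
P_ix\le1+(1+\eps)\big(\eps+\tfrac1{1-\eps}\big)T\le(1+4\eps)T.
\]

(iii) At the end, a retired row has $C_ix\ge T$. By~\eqref{eq:chord}, any other covering row has
\[
e^{\eps^2T}\ge c_i\ge(1+\eps)^T(1-\eps)^{C_ix},
\qquad\text{so}\qquad
C_ix\ge(1-\eps)\big(\tfrac1{1+\eps}-\eps\big)T\ge(1-3\eps)T.
\]
Now use (ii) and $(1+4\eps)/(1-3\eps)\le1+10\eps$.
\end{proof}

It remains to find fast sweeps that are good whenever the instance is feasible.

\subsection{Proof of part (i), sequential algorithm}

Let $e_j$ be the $j$th unit vector. The increments in Alg.~\ref{alg:seq} are allowed, because $z\le u_j$ and $z=0$ is always a candidate.

\begin{algorithm}[H]
\caption{Sequential sweep}\label{alg:seq}
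\begin{algorithmic}[1]
\For{$j=1,\dots,n$}
  \State Increment by $ze_j$, where $z\in[0,u_j]$ maximizes $\gain(ze_j)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:good}
If the instance is feasible, then the sweep of Alg.~\ref{alg:seq} is good.
\end{lemma}

\begin{proof}
Let $x^*$ be feasible, and let $p$ and $c$ be the weights at the end of the sweep. In step $j$, the value $x^*_j\le u_j$ is a candidate for $z$. During a sweep, packing weights only rise and covering weights only fall. So step $j$ gains at least
\[
\sum_i c_i\min(1,C_{ij}x^*_j)-\sum_i p_i\,P_{ij}x^*_j .
\]
Sum over $j$. Since $\sum_j\min(1,C_{ij}x_j^*)\ge\min(1,C_ix^*)=1$ and $\sum_jP_{ij}x^*_j\le1$, the total is at least $|c|-|p|$.
\end{proof}

\paragraph{Time.}
Sort the non-zeros within each column of $C$ once, in total time $O(N\log m)$. The function $z\mapsto\gain(ze_j)$ is continuous and piecewise linear, with right derivative
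\[
\sum_{i:\,C_{ij}z<1}c_iC_{ij}\;-\;P\tran_jp .
\]
To maximize it, scan column $j$ of $C$ in increasing order, adding up the terms $c_iC_{ij}$. If the sum never exceeds $P\tran_jp$, then the derivative is never positive, so take $z=0$. Otherwise, say the sum first exceeds $P\tran_jp$ at row $r$. Then the derivative is positive exactly when $z<1/C_{rj}$, so take $z=\min(u_j,1/C_{rj})$.

The scan and the increment touch only column $j$. Hence each round takes time $O(N)$, and the total is $O(NT)=O(N\log(m)/\eps^2)$. With Lemmas~\ref{lem:pc} and~\ref{lem:good}, this proves part (i).

\subsection{Proof of part (ii), parallel algorithm}\label{sec:par}

\begin{algorithm}[H]
\caption{Parallel sweep}\label{alg:par}
\begin{algorithmic}[1]
\Loop
  \State Retire each covering row with $C_ix\ge T$.
  \State Let $J=\{j: P\tran_jp<C\tran_jc\}$. If $J=\emptyset$, end the sweep.
  \State Increment by $\delta$, where $\delta_j=x_j/(2T)$ for $j\in J$ and $\delta_j=0$ otherwise.
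\EndLoop
\end{algorithmic}
\end{algorithm}

Each increment is allowed. Indeed, Lemma~\ref{lem:pc}(ii) gives $P\delta\le Px/(2T)\le1$. A row with $c_i>0$ has $C_ix<T$, and hence $C_i\delta<1$, so
\[
\gain(\delta)=\sum_{j\in J}\delta_j\,(C\tran_jc-P\tran_jp)\ge0.
\]
When the sweep ends, $C\tran c\le P\tran p$. If $x^*$ is feasible, it follows that
\[
|c|\le c\cdot Cx^*\le p\cdot Px^*\le|p|.
\]
The gains are non-negative, so the sweep is good.

\paragraph{Work and time.}
Variable $x_j$ starts at $u_j/n$, and by Lemma~\ref{lem:pc}(ii) it never exceeds $2Tu_j$. Each increment with $j\in J$ multiplies it by $1+1/(2T)$. So, over the whole algorithm, each $j$ takes part in at most $L=O(T\log(nT))$ increments.

Within a sweep, $p$ rises and $c$ falls, so $J$ only shrinks. A variable in the last increment therefore takes part in every increment of that sweep, and the sweep has at most $L$ increments.

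Computing the first $J$ of a sweep takes $O(N)$ work. Each increment, together with the retirements and the update of $J$ that follow it, takes work linear in the number of non-zeros in the columns of $J$. Each of these operations takes time $O(\log N)$ by prefix sums (see the appendix). So the total work is $O(NT+NL)=O(NL)$, and the time is $O(TL\log N)$. Since $T=O(\log(m)/\eps^2)$, these are the bounds in part (ii). This proves Thm.~\ref{thm:pc}. \qed

\section{Pure Covering}\label{sec:cov}

For facility location we need a version of Lemma~\ref{lem:pc} with a linear cost in place of the packing rows. Let $K$ be a cone of non-negative vectors, containing $0$. Let $w\ge0$, and let $A\ge0$ have $m\ge2$ rows. Define
\[
\opt=\min\{w\cdot v: v\in K,\ Av\ge1\}.
\]
Suppose we know a number $\ell>0$ with $\ell\le\opt\le m\ell$. Assume $\eps\le1/20$.

\begin{algorithm}[H]
\caption{Common outline for covering}\label{alg:cov}
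\begin{algorithmic}[1]
\State Let $T\gets\lceil\ln(m)/\eps^2\rceil$ and $v\gets0$. Set every weight $a_i\gets\ell/m$.
\For{each of $T$ rounds}
  \State Do a sweep, then let $a\gets(1+\eps)a$.
\EndFor
\State \textbf{return} $v/\min_iA_iv$.
\end{algorithmic}
\end{algorithm}

Here an increment by $\delta\ge0$ is allowed if $v+\delta\in K$ and $A\delta\le1$. Its gain is $a\cdot A\delta-w\cdot\delta$. It sets $v\gets v+\delta$ and $a_i\gets a_i(1-\eps A_i\delta)$. A sweep may also retire a row with $A_iv\ge T$ by setting $a_i\gets0$. A sweep is good if its gains total at least $|a|-\opt$, where $a$ is taken at the end of the sweep.

\begin{lemma}\label{lem:cov}
If every sweep is good, then Alg.~\ref{alg:cov} returns a feasible solution of cost at most $(1+24\eps)\opt$.
\end{lemma}

\begin{proof}
The quantity $|a|+\eps\,w\cdot v$ starts at $\ell\le\opt$. An increment lowers it by $\eps$ times the gain, retiring a row cannot raise it, and scaling $a$ raises it by $\eps|a|$. So each round raises it by at most $\eps\opt$, and at the end
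\begin{equation}\label{eq:cov}
|a|+\eps\,w\cdot v\le(1+\eps T)\opt .
\end{equation}
In particular, $w\cdot v\le(T+1/\eps)\opt\le(1+2\eps)T\,\opt$.

Write $\min_iA_iv=T-D$. We claim that $D\le10\eps T$. We may assume $D>0$, so a row $i$ attaining the minimum is not retired. By scaling, $w\cdot v\ge(T-D)\opt$. Then~\eqref{eq:cov} and~\eqref{eq:chord} give
\[
(1+\eps D)\opt\ \ge\ a_i\ \ge\ \frac{\ell}{m}(1+\eps)^T(1-\eps)^{T-D}\ \ge\ \frac{\opt}{m^2}\,e^{\eps D-2\eps^2T}.
\]
Since $1+\eps D\le2e^{\eps D/2}$, we get $\eps D/2\le\ln(2m^2)+2\eps^2T\le5\eps^2T$, as claimed. So the solution returned costs at most $\frac{1+2\eps}{1-10\eps}\opt\le(1+24\eps)\opt$.
\end{proof}

\section{Facility Location}\label{sec:fl}

\paragraph{The linear program.}
There are $m$ customers $i$, $n$ facilities $j$, and $N$ eligible pairs $(i,j)$. Each customer and each facility lies in some eligible pair, and all sums below range over eligible pairs only. Given opening costs $f_j\ge0$ and assignment costs $d_{ij}\ge0$, the problem is to
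\[
\text{minimize }\ \sum_jf_jy_j+\sum_{ij}d_{ij}x_{ij}
\quad\text{subject to}\quad
\sum_jx_{ij}\ge1 \ \text{ and }\ 0\le x_{ij}\le y_j .
\]

\begin{theorem}[Young~\cite{Y14}]\label{thm:fl}
A feasible solution of cost at most $(1+\eps)\opt$ can be computed deterministically

\noindent (i) in time $O(N\log(m)/\eps^2)$;

\noindent (ii) in parallel time $O(\log^2(m)\log(N/\eps)\log(N)/\eps^4)$, with work $O(N\log(N/\eps)\log(m)/\eps^2)$.
\end{theorem}

Apply Alg.~\ref{alg:cov} with $v=(x,y)$, the cone $K=\{v: 0\le x_{ij}\le y_j\}$, and $A_iv=\sum_jx_{ij}$. Take $\ell=\max_i\min_j(f_j+d_{ij})$. Serving some single customer costs at least $\ell$, and serving each customer separately costs at most $m\ell$ in total. So $\ell\le\opt\le m\ell$. (If $m=1$ or $\ell=0$, serving each customer separately is optimal.)

Write $t^+=\max(0,t)$, and define the \emph{surplus} of facility $j$ by
\[
s_j(a)=\sum_i(a_i-d_{ij})^+-f_j .
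\]
Surpluses only fall during a sweep.

\begin{lemma}\label{lem:surplus}
For every $a\ge0$, we have $\sum_js_j(a)^+\ge|a|-\opt$.
\end{lemma}

\begin{proof}
Let $(x^*,y^*)$ be optimal. By capping every variable at $1$, we may assume $y^*\le1$. Then $s_j(a)^+\ge y^*_js_j(a)\ge\sum_ix^*_{ij}(a_i-d_{ij})-f_jy^*_j$. Sum over $j$.
\end{proof}

\paragraph{Sequential algorithm.}
A sweep visits each facility $j$ once. If $s_j(a)>0$, it does the increment that adds $1$ to $y_j$ and to each $x_{ij}$ with $a_i>d_{ij}$. The visit gains $s_j(a)^+$, which is at least the value of $s_j(a)^+$ at the end of the sweep. So the sweep is good by Lemma~\ref{lem:surplus}. It takes time $O(N)$, and Lemma~\ref{lem:cov} gives part (i).

\paragraph{Parallel algorithm.}
To \emph{raise} a set $F$ of pairs, do the increment that multiplies $x_{ij}+1/n$ by $1+1/(2T)$ for each $(i,j)\in F$ and keeps $y_j=\max_ix_{ij}$. Then retire each customer with $A_iv\ge T$. A sweep has two stages, the first of which corresponds to the ``top-up'' step of~\cite{Y14}.

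\begin{algorithm}[H]
\caption{Parallel sweep for facility location}\label{alg:pfl}
\begin{algorithmic}[1]
\State While $F=\{(i,j): a_i>d_{ij}\text{ and }x_{ij}<y_j\}$ is non-empty, raise $F$.
\State While $F=\{(i,j): a_i>d_{ij}\text{ and }s_j(a)>0\}$ is non-empty, raise $F$.
\end{algorithmic}
\end{algorithm}

A customer in a raised pair has $a_i>0$, so $A_iv<T$. Hence $A_i\delta\le(T+1)/(2T)\le1$, and the increment is allowed. It also follows that each pair is raised at most $L=O(T\log(nT))$ times in all.

The value of $x_{ij}$ depends only on how often $(i,j)$ has been raised. So raising a pair with $x_{ij}<y_j$ leaves $x_{ij}\le y_j$. Thus, in stage 1, $y$ does not change, the gains are non-negative, and $F$ only shrinks.

When stage 2 begins, every pair in $F$ has $x_{ij}=y_j$. This remains true, because $F$ again only shrinks and the pairs in $F$ at a given facility rise together. So if a raise adds $\eta_j$ to each $y_j$, it gains $\sum_j\eta_js_j(a)\ge0$. When stage 2 ends, no surplus is positive. Lemma~\ref{lem:surplus} then gives $|a|-\opt\le0$, so the sweep is good.

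As in Section~\ref{sec:par}, each stage has at most $L$ raises. After $O(N)$ work at the start of a stage, each raise takes work $O(|F|)$ and time $O(\log N)$. The totals are work $O(NL)$ and time $O(TL\log N)$. Since $\log(nT)=O(\log(N/\eps))$, this proves part (ii). \qed

\section{Appendix}

\subsection{Preprocessing}

Given general non-negative right-hand sides, do the following in order.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Delete each covering row with right-hand side $0$. Delete each packing row with right-hand side $0$, after fixing its variables at $0$ and removing them. Divide each remaining row by its right-hand side.
\item If a variable has no packing entry, make it large enough to satisfy all its covering rows, and remove it together with those rows.
\item Delete empty packing rows. If a covering row is empty, report ``infeasible''. If no covering row remains, set the remaining variables to $0$ and stop.
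\end{enumerate}
This takes linear work, and parallel time $O(\log N)$ given the sorted lists below.

\subsection{Parallel implementation}

We use two standard facts~\cite{JaJa}. A list of $k$ items can be sorted in time $O(\log k)$ with work $O(k\log k)$. Computing sums or maxima over consecutive segments of the list, or deleting marked items from it, takes time $O(\log k)$ and work $O(k)$.

Sort the non-zeros once by row and once by column. This is within the stated bounds, since $\log N\le\log(mn)=O(T\log(nT))$. In each sweep of Alg.~\ref{alg:par}, keep copies of the two lists restricted to the columns in $J$. Segment sums over the row list give $P_i\delta$ and $C_i\delta$. From these, update the weights and the stored values $C_ix$, and retire rows; no row outside the list changes. Segment sums over the column list then give $P\tran_jp$ and $C\tran_jc$ for $j\in J$. Finally, delete the columns that leave $J$ from both lists.

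Each stage of Alg.~\ref{alg:pfl} treats the pairs in $F$ in the same way, with customers as rows and facilities as columns. In stage 2, if facility $j$ appears in $F$, then so does every pair that contributes a positive term to $s_j(a)$. So the surpluses can be recomputed from the lists.

\end{document}
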